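\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\prism}{\boldsymbol{\Delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\LO}{L\widehat{\Omega}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{thm}{Theorem}[section]
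\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The optimal comparison of the Nygaard and Hodge filtrations]{The optimal integral comparison of the Nygaard and Hodge filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Absolute prismatic cohomology modulo the $n$-th step of the Nygaard filtration is isogenous to de Rham cohomology modulo the $n$-th step of the Hodge filtration, by work of Bhatt--Lurie and, with coefficients, of Hauck. We show that the comparison map has a natural inverse up to the factor $(n-1)!$, for every quasisyntomic formal scheme and with coefficients in any effective gauge. For all $p$ and $n$, this constant is optimal, already for constant coefficients on smooth projective hypersurfaces. We also show that perfect gauges are equivalent to perfect prismatic crystals with a Hodge filtration, up to isogeny in general and integrally for Hodge--Tate weights in $[0,p]$. This range is optimal as well.
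\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Drinfeld and Bhatt--Lurie attach to a $p$-adic formal scheme $X$ stacks $X^{\prism}$ and $X^\N$ whose coherent cohomology is the absolute prismatic cohomology of $X$, without and with its Nygaard filtration, see \cite{Dri}, \cite{APC}, \cite{PFS} and \cite{Bha}. The stacks $X^\dR$ and $X^{\dR,+}$ play the same role for de Rham cohomology and the Hodge filtration. The four of them form a commutative square
\begin{equation}\label{eq:stacks}
\begin{tikzcd}
X^\dR\ar[r]\ar[d] & X^{\dR,+}\ar[d,"i"]\\
X^{\prism}\ar[r,"j"] & X^\N .
\end{tikzcd}
\end{equation}
Hence every \emph{gauge} on $X$, that is, every object $E\in\cD(X^\N)$, gives a square of complexes
\begin{equation}\label{eq:square}
\begin{tikzcd}
R\Gamma(X^\N,E)\ar[r]\ar[d] & R\Gamma(X^{\prism},E)\ar[d]\\
R\Gamma(X^{\dR,+},E)\ar[r] & R\Gamma(X^\dR,E),
\end{tikzcd}
\end{equation}
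in which we have omitted the pullbacks. For the twist $E=\cO(n)$, the induced map between the cofibres of the rows is
\begin{equation*}
\gamma_n\colon R\Gamma_{\prism}(X)/\Fil^n_\N\longrightarrow R\Gamma_\dR(X)/\Fil^n_\Hod .
\end{equation*}
Bhatt--Lurie proved that these two complexes are isogenous, and their argument gives an isomorphism for $n\le p$, see \cite[Prop.~5.5.12]{APC}. Hauck extended this to coefficients:

\begin{thm}[{\cite[Thm.~1.0.3, Cor.~1.0.4]{Hau}}]\label{thm:hauck}
Let $X$ be smooth and proper over $\Z_p$, for instance $X=\Spf\Z_p$, and let $E\in\Perf(X^\N)$. Then \eqref{eq:square} becomes cartesian after inverting $p$. It is cartesian integrally if all Hodge--Tate weights of $E$ are $\ge -p$.
\end{thm}

This leaves open what happens integrally in larger weights. For weights $\ge -n$, the d\'evissage used in \cite{APC} and \cite{Hau} shows that the total cofibre of \eqref{eq:square} is killed by $1!\,2!\cdots(n-1)!$, see Corollary~\ref{cor:filtration}. The $p$-adic valuation of this number grows quadratically in $n$. Our main result gives the best possible constant, whose valuation is less than $n/(p-1)$. It requires neither smoothness, nor properness, nor perfectness.

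\begin{thm}\label{thm:main}
Let $X$ be a qcqs quasisyntomic $p$-adic formal scheme and let $n\ge1$. Let $E\in\cD(X^\N)$ have weights $\ge -n$ in the sense of Definition~\ref{def:weights}; for perfect $E$, this means that its Hodge--Tate weights are $\ge -n$. Then the map
\begin{equation*}
\gamma\colon R\Gamma(X^{\prism},E)/R\Gamma(X^\N,E)\longrightarrow R\Gamma(X^\dR,E)/R\Gamma(X^{\dR,+},E)
\end{equation*}
admits a map $\sigma$ in the opposite direction such that $\sigma\gamma$ and $\gamma\sigma$ are homotopic to multiplication by $(n-1)!$. Moreover, the total cofibre of \eqref{eq:square} is a complex of $\Z/(n-1)!$-modules. All these data are natural in $X$ and $E$.
\end{thm}

Since $(p-1)!$ is a unit in $\Z_p$, this contains both parts of Theorem~\ref{thm:hauck}. Taking $E=\cO(n)$, we obtain:

\begin{cor}\label{cor:constant}
For $X$ as in Theorem~\ref{thm:main} and $n\geq 1$, the map $\gamma_n$ has a natural inverse up to $(n-1)!$, and its cofibre is killed by $(n-1)!$.
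\end{cor}

The constant cannot be improved for any pair $(p,n)$, even for smooth projective $X$:

\begin{thm}\label{thm:sharp}
Let $n>p$ and let $k$ be the largest multiple of $p$ which is less than $n$. There are a finite field $\F$ of characteristic $p$, a smooth hypersurface $X\subseteq\PP^{k+1}_{W(\F)}$ and a form $\omega\in H^0(X,\Omega^k_X)\subseteq H^k_\dR(X)$ with the following property: for $a\in\Z_p$, the class $a\omega$ lies in the image of
\begin{equation*}
H^k(\gamma_n)\colon H^k(R\Gamma_{\prism}(X)/\Fil^n_\N)\longrightarrow H^k(R\Gamma_\dR(X)/\Fil^n_\Hod)=H^k_\dR(X)
\end{equation*}
if and only if $a\in(n-1)!\,\Z_p$. Consequently, the constant in Theorem~\ref{thm:main} is also optimal for perfect gauges on $\Spf\Z_p$.
\end{thm}

For odd $p$, one may take the Dwork hypersurface $\sum_l x_l^{k+2}=p[\lambda]x_0\cdots x_{k+1}$, for any $\lambda\in\overline{\F}_p$ outside a finite set. The examples depend on $n$; we do not determine the best constant for a fixed $X$.

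Finally, Theorem~\ref{thm:hauck} says that \eqref{eq:stacks} behaves like a pushout as far as cohomology is concerned. We show that it also does so for the categories of coefficients. Consider the pullback functor
\begin{equation*}
\Phi\colon\Perf(X^\N)\longrightarrow\Perf(X^{\prism})\times_{\Perf(X^\dR)}\Perf(X^{\dR,+}).
\end{equation*}
By the Hodge--Tate weights of an object of the target, we mean those of its component on $X^{\dR,+}$.

\begin{thm}\label{thm:categories}
Let $X$ be a qcqs quasisyntomic $p$-adic formal scheme and let $a\in\Z$.
\begin{enumerate}[label=(\roman*)]
\item The functor $\Phi$ becomes an equivalence after inverting $p$ on morphisms.
\item It induces an equivalence between the full subcategories of objects with Hodge--Tate weights in $[a,a+p]$.
\item If $X\neq\emptyset$, it is not fully faithful on objects with Hodge--Tate weights in $[a,a+p+1]$.
\item If $X$ is $p$-torsionfree, it is fully faithful on vector bundles of arbitrary weights.
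\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm:main} treats all steps of the filtration at once. For a perfectoid ring, $\gamma_n$ is the map $A_{\inf}/\xi^n\to A_{\mathrm{crys}}/\Fil^n$, where the largest denominator is visibly $(n-1)!$. On Rees algebras, larger denominators occur only in positive grading degrees, and these do not contribute to the cohomology of an effective gauge. For Theorem~\ref{thm:sharp}, we show that optimality amounts to the non-vanishing modulo $p$ of a certain polynomial in the Sen operator. On a family of lifts of the Fermat hypersurface, we identify the leading term of this operator with multiplication by a monomial in the Jacobian ring.

Besides \cite{APC} and \cite{Hau}, from which the argument of Section~\ref{sub:graded} is taken, several works are related to ours. Li--Liu \cite{LL} compare Nygaard and Hodge filtrations relative to a prism. Morin \cite{Mor} finds a product of factorials as the multiplicative Euler characteristic of a similar comparison; an Euler characteristic does not control exponents, however. Theorem~\ref{thm:categories} is in the spirit of two results on the syntomification. Terentiuk--Vologodsky--Xu \cite{TVX} describe $F$-gauges with weights in $[0,p-2]$ over the Witt vectors of a perfect field, using the pullback of the filtered de Rham point to the special fibre. Hauck \cite{Hau3} describes perfect rational analytic $F$-gauges on smooth rigid spaces as a fibre product. Lastly, for $k=p$ the non-vanishing behind Theorem~\ref{thm:sharp} is the non-semisimplicity of the Sen operator, which Petrov \cite{Pet} discovered on different varieties; see Remark~\ref{rem:jordan}.

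\subsection*{Notation and conventions}

We fix a prime $p$; the case $p=2$ is allowed. Unless stated otherwise, $X$ is a qcqs $p$-adic formal scheme which is quasisyntomic in the sense of \cite[Def.~4.10]{BMS}. Projective schemes are identified with their $p$-adic completions. We abbreviate ``quasiregular semiperfectoid'' to ``qrsp''.

Stacks are derived stacks on $p$-nilpotent animated rings, as in \cite[\S6]{GM}. Fibre products, tensor products, pullbacks and pushforwards are derived, and a quotient of complexes is a cofibre. Our signs are those of \cite{Hau}: the coordinate $t$ on $\A^1/\G_m$ has degree $-1$, and $M(n)_m=M_{n+m}$ for a graded object $M$. Thus $(M/t^n)_m=\cofib(t^n\colon M_{m+n}\to M_m)$. The word ``degree'' on its own refers to this grading, and ``discrete'' means concentrated in cohomological degree zero. Graded objects are completed degreewise.

\section{Recollections on the filtered prismatisation}

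\subsection{Rees presentations}

We use the following structure from \cite[\S5.3]{Bha}; see also \cite[\S2]{Hau}. The stack $X^\N$ has a Rees map to $\A^1/\G_m$, along which we pull back the twists $\cO(n)$. The map $j$ is the inclusion of the locus $t\ne0$, and there is a structure map $\pi\colon X^\N\to X^{\prism}$ with $\pi j=\mathrm{id}$. The map $i\colon X^{\dR,+}\to X^\N$ is the base change of $\Z_p^{\dR,+}=\A^1/\G_m\to\Z_p^\N$. The loci $t\neq0$ and $t=0$ in $X^{\dR,+}$ are $X^\dR$ and the Hodge stack $X^\Hod$.

For a qrsp ring $R$, consider the Rees algebras
\begin{equation*}
\cN(R)=\bigoplus_{m\in\Z}\Fil^m_\N\prism_R,\qquad \cH(R)=\bigoplus_{m\in\Z}\Fil^m_\Hod\dR_R,
\end{equation*}
where $(\prism_R,I)$ is the initial prism over $R$ and $\dR_R$ is the $p$-completed derived de Rham cohomology of $R$ over $\Z_p$. We give them the $(p,I)$-adic and the $p$-adic topology, respectively. A \emph{chart} of $X$ is any map $\Spf R\to X$ with $R$ qrsp.

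\begin{thm}\label{thm:charts}
\begin{enumerate}[label=(\roman*)]
\item For $R$ qrsp, there are functorial isomorphisms $R^\N\cong\Spf\cN(R)/\G_m$ and $R^{\dR,+}\cong\Spf\cH(R)/\G_m$ over $\A^1/\G_m$. The map $\pi$ comes from the inclusion of $\cN(R)_0=\prism_R$.
\item The functor $X\mapsto X^\N$ takes quasisyntomic covers to flat covers, compatibly with \v{C}ech nerves. In particular, $\cD(X^\N)=\lim_R\cD(R^\N)$, the limit being over all charts. The same holds for $X^{\prism}$, $X^{\dR,+}$, $X^\dR$ and $X^\Hod$.
\end{enumerate}
\end{thm}
\begin{proof}
For $R^\N$, see \cite[Thm.~5.5.10, Cor.~5.5.11]{Bha} or \cite[Thm.~6.11.7]{GM}. The statement for $R^{\dR,+}$ is obtained in the same way. Left Kan extension of \cite[Thm.~2.5.6]{Bha} gives a map $R^{\dR,+}\to\Spf\cH(R)/\G_m$. It is an isomorphism over $t=0$ by the proof of \cite[Thm.~5.5.10]{Bha}, and over $t\ne0$ by \cite[Cor.~7.18]{PFS} for the prism $(\Z_p,(p))$ and the crystalline comparison. For (ii), see \cite[Cor.~6.12.8]{GM}; the other four stacks are base changes of $X^\N$ over $\Z_p^\N$.
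\end{proof}

For a gauge $E$ and a chart $R$, we write $E_R$ for the complete graded $\cN(R)$-complex with $(E_R)_m=R\Gamma(R^\N,E(m))$. We use the same notation on $X^{\dR,+}$ and $X^\Hod$. For a map $S\to R$ of qrsp rings, we have $R^{\dR,+}=R^\N\times_{S^\N}S^{\dR,+}$, and therefore
\begin{equation}\label{eq:basechange}
(i^*E)_R\cong E_R\hot_{\cN(S)}\cH(S).
\end{equation}

We also need some standard properties of these rings, see \cite[\S\S4--5, \S8]{BMS} and \cite[\S5]{APC}. The rings $\cN(R)$ and $\cN(R)/t$ are discrete. We have $\cH(R)/t=\bigoplus_{m\ge0}\LO^m_R[-m]$, and each summand is a $p$-completely flat $R$-module. Both $\cN(R)/t$ and $\cH(R)/t$ are concentrated in degrees $\ge0$, and the map between them is the identity of $R$ in degree $0$. If $R$ is perfectoid and $p$-torsionfree, then $\cN(R)\to\cH(R)$ is the Rees construction of the inclusion
\begin{equation}\label{eq:perfectoid}
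(A_{\inf}(R),\ \xi^\bullet A_{\inf}(R))\longrightarrow(A_{\mathrm{crys}}(R),\ \Fil^\bullet),
\end{equation}
where $\xi$ generates the kernel of $\theta\colon A_{\inf}(R)\to R$ and $\Fil^\bullet$ is the divided power filtration.

\subsection{Weights}

\begin{defi}\label{def:weights}
A graded $\Z[t]$-complex $M$ is \emph{effective} if $M/t$ is concentrated in degrees $\ge0$. A complex $E$ on $X^\N$ or $X^{\dR,+}$ is \emph{effective} if $E_R$ is effective for all charts $R$. It has \emph{weights $\ge a$} if $E(a)$ is effective.
\end{defi}

We repeatedly use the following consequence of the bar resolution.

\begin{lem}\label{lem:tensor}
Let $B$ be a graded ring concentrated in degrees $\ge0$. Let $M$ and $M'$ be graded $B$-complexes concentrated in degrees $\ge a$ and $\ge a'$. Then $M\otimes_BM'$ is concentrated in degrees $\ge a+a'$, and its part of degree $a+a'$ is $M_a\otimes_{B_0}M'_{a'}$.\qed
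\end{lem}

In particular, $i^*$ preserves effectivity. For a complex $E$ on $X^\N$, $X^{\dR,+}$ or $X^\Hod$, let $\bigoplus_m\gr^mE$ be its pullback to $X\times B\G_m$ along the map given on charts by $\cH(R)/t\to R$. The \emph{Hodge--Tate weights} of $E$ are the integers $m$ with $\gr^mE\ne0$. For example, $\cO(n)$ has Hodge--Tate weight $-n$. As $X$ is quasi-compact, a perfect complex has only finitely many Hodge--Tate weights.

\begin{lem}\label{lem:weights}
\begin{enumerate}[label=(\roman*)]
\item A perfect complex on $X^\N$ or $X^{\dR,+}$ has weights $\ge a$ if and only if its Hodge--Tate weights are $\ge a$.
\item If $L\in\Perf(X^\Hod)$ has Hodge--Tate weights $\ge0$, then $R\Gamma(X^\Hod,L)\cong R\Gamma(X,\gr^0L)$.
\item If $E\in\cD(X^\N)$ is effective, then $R\Gamma(X^\N,E)\cong R\Gamma(X^{\prism},E)$. If $L\in\cD(X^{\dR,+})$ is effective, then $R\Gamma(X^{\dR,+},L)\cong R\Gamma(X^\dR,L)$.
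\end{enumerate}
\end{lem}
\begin{proof}
We may work on a chart $R$. Let $B$ be $\cN(R)/t$ or $\cH(R)/t$. The topology on $B$ is $p$-adic, as $I$ is nilpotent in $B_0/p=R/p$. Let $M$ be the graded $B$-complex attached to a perfect complex on $\Spf B/\G_m$. Then $M/p$ is a retract of a finite complex of finite free graded modules over the derived quotient $B/p$. So $M/p$, and hence $M$, vanishes in all sufficiently negative degrees. If $M\neq0$ and $b$ is its lowest degree, Lemma~\ref{lem:tensor} shows that $M\hot_BR$ also has lowest degree $b$ and agrees with $M$ in this degree. This proves (i) and (ii).

For (iii), the cohomology of $E$ on the locus $t\neq0$ is the completed colimit of $(E_R)_0\to(E_R)_{-1}\to\cdots$, and all these maps are isomorphisms. The same argument applies to $L$.
\end{proof}

\subsection{The locus \texorpdfstring{$t=0$}{t=0}}

By a \emph{Weyl complex} we mean a complex of graded modules over $\Z_p\{u,D\}/(Du-uD-1)$, where $\deg u=1$ and $\deg D=-1$.

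\begin{thm}[{\cite[Prop.~5.3.7]{Bha}, \cite[\S3.3, \S3.4, \S4]{Hau}}]\label{thm:weyl}
\begin{enumerate}[label=(\roman*)]
\item There is a flat cover $\Spf\Z_p[u]/\G_m\to(\Z_p^\N)_{t=0}$ whose restriction to $u=0$ is the map from $\Z_p^\Hod=B\G_m$. The pullback $V$ of a complex $G$ on $(\Z_p^\N)_{t=0}$ to this cover is naturally a Weyl complex, and pullback identifies $R\Gamma(G(m))$ with $\fib(D\colon V_m\to V_{m-1})$.
\item For $R$ qrsp, the pullback of $(R^\N)_{t=0}$ to this cover is $\Spf V(R)/\G_m$, where $V(R)$ is the Rees algebra of the conjugate filtration on the diffracted Hodge cohomology of $R$. It is concentrated in degrees $\ge0$, and the Sen operator on $V(R)_m$ is $uD-m$.
\end{enumerate}
\end{thm}

\section{The cofibre of the comparison map}\label{sect:cofibre}

In this section, $E$ is an effective gauge on $X$. We put
\begin{equation*}
M^m=R\Gamma(X^\N,E(m)),\qquad F^m=R\Gamma(X^{\dR,+},E(m)).
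\end{equation*}
By Lemma~\ref{lem:weights}(iii), the map $\gamma$ for the gauge $E(n)$ is $M^0/M^n\to F^0/F^n$. We write
\begin{equation*}
Q_n(X,E)=\cofib(M^0/M^n\to F^0/F^n),\qquad q_m(X,E)=\cofib(M^m/M^{m+1}\to F^m/F^{m+1}),
\end{equation*}
and we omit $E$ if $E=\cO$. There are fibre sequences $q_m\to Q_{m+1}\to Q_m$.

\subsection{The graded pieces}\label{sub:graded}

We first record the argument of \cite[\S4]{Hau} in the generality that we need.

\begin{prop}\label{prop:graded}
There is a natural Weyl complex $V=V(X,E)$, concentrated in degrees $\ge0$, such that
\begin{equation*}
F^m/F^{m+1}\cong\cofib(V_{m-1}\xrightarrow{u}V_m),\qquad q_m\cong\cofib(V_{m-1}\xrightarrow{Du}V_{m-1}).
\end{equation*}
The map $F^m/F^{m+1}\to q_m$ is induced by $D\colon V_m\to V_{m-1}$.
\end{prop}
\begin{proof}
For a chart $R$, the map $(R^\N)_{t=0}\to(\Z_p^\N)_{t=0}$ is affine by Theorem~\ref{thm:weyl}(ii), so pushforward along it commutes with base change. The Weyl complex attached to the pushforward of $E|_{t=0}$ is therefore $(E_R/t)\hot_{\cN(R)/t}V(R)$. It lies in degrees $\ge0$ by Lemma~\ref{lem:tensor}. Let $V$ be the limit of these complexes over all charts. By Theorem~\ref{thm:weyl}(i), the map $M^m/M^{m+1}\to F^m/F^{m+1}$ is the composite $\fib(D)\to V_m\to\cofib(u)$. The claim now follows from the octahedral axiom for the composite $Du$.
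\end{proof}

\begin{cor}\label{cor:filtration}
The complex $q_m$ has a natural finite filtration with graded pieces $(F^l/F^{l+1})\otimes_\Z\Z/(m-l)$ for $0\le l<m$. Hence $Q_n$ has a finite filtration with these graded pieces for $0\le l<m<n$.
\end{cor}
\begin{proof}
The endomorphisms $uD+m-l$ of $V_l$, for $l\le m-1$, commute with the maps $u\colon V_{l-1}\to V_l$. For $l=m-1$ we get $Du$. On $\cofib(u\colon V_{l-1}\to V_l)$, the operator $D$ provides a homotopy between the induced endomorphism and multiplication by $m-l$.
\end{proof}

\subsection{Bounding the denominators}

Fix $n\geq1$.

\begin{lem}\label{lem:injective}
Let $S$ be a $p$-torsionfree qrsp ring. Then $\cN(S)/t^n\to\cH(S)/t^n$ is an injective map of discrete graded rings.
\end{lem}
\begin{proof}
By induction on $n$, it suffices to treat $n=1$. Both rings are then discrete, and $\cH(S)/t$ is $p$-torsionfree. By Corollary~\ref{cor:filtration}, the cofibre $\bigoplus_mq_m(\Spf S)$ is discrete too, which gives injectivity.
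\end{proof}

For such $S$ we can therefore define a graded $\cN(S)$-submodule
\begin{equation*}
\cK(S)=\{h\in\cH(S)/t^n : (n-1)!\,h\in\cN(S)/t^n\}.
\end{equation*}
It is functorial in $S$; we will not need it to commute with base change. Put $S_0=\Z_p[p^{1/p^\infty}]^\wedge_p$, which is a perfectoid quasisyntomic cover of $\Z_p$.

\begin{prop}\label{prop:key}
Let $S$ be a $p$-torsionfree qrsp ring which admits a map from $S_0$.
\begin{enumerate}[label=(\roman*)]
\item The inclusion $\cK(S)\subseteq\cH(S)/t^n$ is an equality in degrees $\le0$.
\item For every effective graded $\cN(S)$-complex $M$, it induces an isomorphism
\begin{equation*}
(M\hot_{\cN(S)}\cK(S))_0\xrightarrow{\ \sim\ }(M\hot_{\cN(S)}\cH(S)/t^n)_0 .
\end{equation*}
\end{enumerate}
\end{prop}
\begin{proof}
We first show that (i) implies (ii) for any given $S$. By (i), the quotient $C$ of $\cH(S)/t^n$ by $\cK(S)$ lies in degrees $\ge1$. It is killed by $t^n$, so it has a finite filtration whose graded pieces $C_r=t^rC/t^{r+1}C$ are $\cN(S)/t$-modules in degrees $\geq 1$. By Lemma~\ref{lem:tensor}, the complex
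\begin{equation*}
M\otimes_{\cN(S)}C_r\cong(M/t)\otimes_{\cN(S)/t}C_r
\end{equation*}
lies in degrees $\ge1$. So $(M\otimes_{\cN(S)}C)_0$ vanishes, and so does its completion.

Next, (i) holds for $S_0$. Indeed, by \eqref{eq:perfectoid}, in degree $m\le0$ the map $\cN(S_0)/t^n\to\cH(S_0)/t^n$ is
\begin{equation*}
A_{\inf}/\xi^{n+m}\longrightarrow A_{\mathrm{crys}}/\Fil^{n+m},
\end{equation*}
where both sides are zero if $n+m\le0$. The target is generated over $A_{\inf}$ by the elements $\xi^l/l!$ with $l\le n-1$.

Finally, we prove (i) for general $S$. Choose a map $S_0\to S$ and let $m\le0$. Then $M=\cN(S)(m)$ is an effective $\cN(S_0)$-module. By \eqref{eq:basechange} and (ii) for $S_0$, we have
\begin{equation*}
(\cH(S)/t^n)_m\cong(M\hot_{\cN(S_0)}\cH(S_0)/t^n)_0\cong(M\hot_{\cN(S_0)}\cK(S_0))_0 .
\end{equation*}
Multiplication by $(n-1)!$ on $\cK(S_0)$ factors through the inclusion of $\cN(S_0)/t^n$. Hence multiplication by $(n-1)!$ on $(\cH(S)/t^n)_m$ factors through the inclusion of $(M/t^n)_0=(\cN(S)/t^n)_m$.
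\end{proof}

\section{The Sen operator on hypersurfaces}\label{sect:hyp}

This section prepares the proof of Theorem~\ref{thm:sharp}. Throughout, $k$ is a positive multiple of $p$; in particular, $k\geq2$.

\subsection{A criterion for optimality}

\begin{lem}\label{lem:criterion}
Let $V$ be a discrete Weyl complex concentrated in degrees $\ge0$. Assume that $u\colon V_{m-1}\to V_m$ is injective with $p$-torsionfree cokernel for $0\le m\le k$. For $v\in V_k$, the class of $Dv$ in $V_{k-1}/DuV_{k-1}$ is killed by $k!/p$ if and only if $D^kv\in pV_0$.
\end{lem}
\begin{proof}
The modules $V_0,\dots,V_k$ are $p$-torsionfree. Consider
\begin{equation*}
\tilde v=\sum_{l=0}^k\frac{(-u)^lD^lv}{l!}\in V_k[\tfrac1p],
\end{equation*}
and write $\tilde v=v-uw$ with $w\in V_{k-1}[\frac1p]$. From $Du^l=u^lD+lu^{l-1}$ and $D^{k+1}v=0$ we get $D\tilde v=0$, that is, $Dv=Duw$. The operator $Du$ is injective on $V_{k-1}[\frac1p]$, since it is triangular with diagonal entries $1,\dots,k$. Using that $V_k/uV_{k-1}$ is $p$-torsionfree, we find for $a\in\Z_p$ that
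\begin{equation*}
aDv\in DuV_{k-1}\iff aw\in V_{k-1}\iff a\tilde v\in V_k .
\end{equation*}
Now $k!\,\tilde v$ lies in $V_k$. It is congruent to $(-u)^kD^kv$ modulo $pV_k$, because $k$ divides $k!/l!$ for $l<k$. Since $u^k\colon V_0/p\to V_k/p$ is injective, the lemma follows.
\end{proof}

Let $R$ be a $p$-torsionfree qrsp ring. Then $V(R)/u=\cH(R)/t$, so $V(R)$ satisfies the hypotheses of Lemma~\ref{lem:criterion} and $V(R)_0=R$. The operator $D$ is $R$-linear, because $R$ acts on the structure sheaf of $(R^\N)_{t=0}$. On $V(R)_{k-1}$ we have $D^ku=kD^{k-1}$. Hence $D^k$ induces an $R$-linear map $\LO^k_R[-k]\to R/p$. By quasisyntomic descent, we get a map
\begin{equation*}
\varepsilon_Y\colon R\Gamma(Y,\LO^k_Y)[-k]\longrightarrow R\Gamma(Y,\cO_Y)/p
\end{equation*}
for every $p$-torsionfree qcqs quasisyntomic $Y$. It is natural in $Y$, and its composite with $V(Y)_k\to R\Gamma(Y,\LO^k_Y)[-k]$ is naturally identified with $D^k$ modulo $p$.

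\subsection{The local computation}

Consider pairs $(B,g)$, where $B$ is the ring of Witt vectors of a perfect $\F_p$-algebra and $g\in B$ is a nonzerodivisor modulo $p$. Then $R=B/g$ is $p$-torsionfree and quasisyntomic, and $\LO^1_R[-1]=(g)/(g^2)$. Thus $\LO^k_R[-k]=\Gamma^k_R((g)/(g^2))$ is free on the divided power $g^{[k]}$. Put
\begin{equation*}
e(B,g)=\varepsilon_{\Spf R}(g^{[k]})\in B/(p,g).
\end{equation*}
If $(B',g')$ is another such pair and $\phi\colon B\to B'$ is a ring map with $\phi(g)=ag'$, then naturality and linearity of $\varepsilon$ give
\begin{equation}\label{eq:functorial}
\phi(e(B,g))=a^k\,e(B',g').
\end{equation}

\begin{lem}\label{lem:leading}
Let $B=\Z_p\langle y_0^{1/p^\infty},\dots,y_{k+1}^{1/p^\infty},y^{1/p^\infty}\rangle$ and $g=y_0+\dots+y_{k+1}-py$. Then $e(B,g)$ is the class of an element
\begin{equation*}
e(y_0,\dots,y_{k+1},y)\in\F_p[y_0^{1/p^\infty},\dots,y_{k+1}^{1/p^\infty},y^{1/p^\infty}]
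\end{equation*}
which is homogeneous of total degree $k$ and in which $y^k$ has a nonzero coefficient $c\in\F_p$.
\end{lem}
\begin{proof}
Apply \eqref{eq:functorial} to the inclusion $B\to B\langle z^{\pm1/p^\infty}\rangle$, and to the map between the same rings which multiplies each variable by $z$. The second map sends $g$ to $zg$. This shows that $e(B,g)$ is homogeneous of degree $k$ in the $\Z[\frac1p]$-graded ring $B/(p,g)$. Let $e$ be a homogeneous lift.

Now specialise $y$ to $1$ and $y_1,\dots,y_{k+1}$ to $0$. The resulting pair $(\Z_p\langle y_0^{1/p^\infty}\rangle,y_0-p)$ has quotient $S_0$. So $c$ is the constant term of
\begin{equation*}
\varepsilon(\beta)\in S_0/p=\F_p[y_0^{1/p^\infty}]/(y_0)
\end{equation*}
for a generator $\beta$ of $\LO^k_{S_0}[-k]$. By \eqref{eq:perfectoid}, the module $q_k(\Spf S_0)$ is the quotient of $S_0\cdot\xi^k/k!$ by $S_0\cdot\xi^k$. It is thus free over $S_0/k!$ on the class of $\beta$. For $s\in S_0$, the class of $s\beta$ is therefore killed by $k!/p$ only if $s\in pS_0$. By Proposition~\ref{prop:graded} and Lemma~\ref{lem:criterion}, this says that $\varepsilon(\beta)$ is a nonzerodivisor in $S_0/p$. Elements of $S_0/p$ with vanishing constant term are nilpotent, so $c\neq0$.
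\end{proof}

\subsection{Lifts of the Fermat hypersurface}

We choose an integer $d$ and a monomial $\mu=\prod_{l=0}^{k+1}x_l^{a_l}$ of degree $d$ as follows:
\begin{equation*}
(d,\mu)=\begin{cases}(k+2,\ x_0x_1\cdots x_{k+1})&\text{if $p$ is odd,}\\ (2k+3,\ x_0x_1^2\cdots x_{k+1}^2)&\text{if $p=2$.}\end{cases}
\end{equation*}
In both cases $p\nmid d$, $d\ge k+2$ and $ka_l\le d-2$ for all $l$. For $\lambda\in\overline{\F}_p$, put $\F=\F_p(\lambda)$, and let $X_\lambda\subseteq\PP^{k+1}_{W(\F)}$ be the zero locus of
\begin{equation*}
f=x_0^d+\dots+x_{k+1}^d-p[\lambda]\mu .
\end{equation*}
Its special fibre is the base change to $\F$ of the Fermat hypersurface $Z\subseteq\PP^{k+1}_{\F_p}$. So $X_\lambda$ is smooth and projective over $\Z_p$.

For a smooth hypersurface $Y$ of degree $d$ in $\PP=\PP^{k+1}$ with a given equation, there is a map
\begin{equation*}
\kappa\colon\Omega^k_Y[-k]\longrightarrow L\Omega^k_{Y/\PP}[-k]=\cO_Y(-kd).
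\end{equation*}
Derived exterior powers of two-term complexes are computed by Koszul complexes, see \cite[I.4.3]{Ill}. Hence, up to sign, the induced map $\kappa\colon H^0(Y,\Omega^k_Y)\to H^k(Y,\cO_Y(-kd))$ is the composite of the connecting maps $\partial_l\colon H^l\to H^{l+1}$, for $0\le l\le k-1$, of the exact sequences
\begin{equation*}
0\to\Omega_Y^{k-l-1}(-(l+1)d)\to\Omega_{\PP}^{k-l}|_Y(-ld)\to\Omega_Y^{k-l}(-ld)\to0 .
\end{equation*}
The next lemma is an instance of Griffiths' Jacobian ring calculus \cite{Gri}. We give the proof because the characteristic is at most $k$.

\begin{lem}\label{lem:fermat}
There is a form $\bar\omega\in H^0(Z,\Omega^k_Z)$ with $\mu^k\kappa(\bar\omega)\ne0$ in $H^k(Z,\cO_Z)$.
\end{lem}
\begin{proof}
By Bott's formula, for $1\le r\le k$ we have $H^r(\PP,\Omega^s_\PP(m))=0$ unless $r=s$ and $m=0$. For $0\le l\le k-2$, the groups $H^{l+1}(\PP,\Omega_\PP^{k-l}(-ld))$ and $H^{l+2}(\PP,\Omega_\PP^{k-l}(-(l+1)d))$ therefore vanish. So $H^{l+1}(Z,\Omega_\PP^{k-l}|_Z(-ld))=0$, and $\partial_l$ is surjective. The image of $\kappa$ is thus the image of $\partial_{k-1}$, which is the kernel of
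\begin{equation*}
H^k(Z,\cO_Z(-kd))\longrightarrow H^k(Z,\Omega^1_\PP|_Z(-(k-1)d)).
\end{equation*}
We have $H^{k-1}(Z,\cO_Z(m))=0$ for all $m$. By the Euler sequence, the kernel above therefore consists of the classes killed by all partial derivatives of the Fermat polynomial, that is, by all $x_l^{d-1}$.

The group $H^k(Z,\cO_Z(m))$ is the kernel of multiplication by $\sum_lx_l^d$ on $H^{k+1}(\PP,\cO(m-d))$. The latter has a basis consisting of the monomials $\prod_lx_l^{-b_l}$ with $b_l\ge1$ and $\sum_l b_l=d-m$. Choose integers $b_l$ with
\begin{equation*}
ka_l+1\le b_l\le d-1,\qquad\sum_lb_l=(k+1)d .
\end{equation*}
This is possible because $ka_l\leq d-2$, and because $d\geq k+2$ gives $kd+k+2\le(k+1)d\le(k+2)(d-1)$. The class $\prod_lx_l^{-b_l}$ is killed by every $x_l^{d-1}$, so it lies in $H^k(Z,\cO_Z(-kd))$ and in the image of $\kappa$. It is not killed by $\mu^k$.
\end{proof}

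Fix such a form $\bar\omega$. Since $\Omega^k_{X_\lambda}\cong\cO_{X_\lambda}(d-k-2)$, we can lift it to $\omega\in H^0(X_\lambda,\Omega^k_{X_\lambda})$.

\begin{prop}\label{prop:nonvanishing}
For all but finitely many $\lambda\in\overline{\F}_p$, we have $\varepsilon_{X_\lambda}(\omega)\neq0$ in $H^k(X_\lambda,\cO/p)$.
\end{prop}
\begin{proof}
Let $\PP_\infty\to\PP^{k+1}_{W(\F)}$ be obtained by adjoining all $p$-power roots of the coordinates. It is covered by the formal spectra of the rings $B_r=W(\F)\langle(x_l/x_r)^{1/p^\infty}:l\ne r\rangle$. Let $X_\infty\subseteq\PP_\infty$ be the preimage of $X_\lambda$. Its special fibre is $Z_\infty\otimes_{\F_p}\F$, where $Z_\infty$ is the scheme-theoretic preimage of $Z$ in the perfection of $\PP^{k+1}_{\F_p}$.

We have $\LO^k_{X_\infty}[-k]=\LO^k_{X_\infty/\PP_\infty}[-k]=\cO_{X_\infty}(-kd)$. By functoriality of the cotangent complex, pullback from $X_\lambda$ to this sheaf factors through $\kappa$. Moreover, $\varepsilon_{X_\infty}$ is induced by a map of discrete Zariski sheaves $\cO_{X_\infty}(-kd)\to\cO_{X_\infty}/p$. We claim that this map is multiplication by $e(x_0^d,\dots,x_{k+1}^d,\lambda\mu)$. Indeed, over $\Spf B_r$ this is \eqref{eq:functorial}, applied to the map from the pair of Lemma~\ref{lem:leading} to $(B_r,f/x_r^d)$ given by $y_l\mapsto(x_l/x_r)^d$ and $y\mapsto[\lambda]\mu/x_r^d$.

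The pullback of $\varepsilon_{X_\lambda}(\omega)$ to $H^k(Z_\infty,\cO)\otimes_{\F_p}\F$ is therefore
\begin{equation*}
e(x_0^d,\dots,x_{k+1}^d,\lambda\mu)\cdot\kappa(\bar\omega)=\sum_\alpha\lambda^\alpha h_\alpha .
\end{equation*}
Here $\alpha$ runs through a finite subset of $\Z[\frac1p]\cap[0,k]$, the classes $h_\alpha\in H^k(Z_\infty,\cO)$ do not depend on $\lambda$, and $h_k=c\,\mu^k\kappa(\bar\omega)$. The map $H^k(Z,\cO)\to H^k(Z_\infty,\cO)$ is injective: discarding all monomials with a non-integral exponent gives an $\cO_Z$-linear retraction of $\cO_Z\to\cO_{Z_\infty}$. So $h_k\ne0$ by Lemmas~\ref{lem:leading} and~\ref{lem:fermat}. The sum is thus a nonzero polynomial in $\lambda^{1/p^s}$ for some $s$, and it has only finitely many zeros.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $E$ by $E(-n)$, we have to prove the assertions for the map $M^0/M^n\to F^0/F^n$ attached to an effective gauge $E$ in Section~\ref{sect:cofibre}.

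Let $S^\bullet$ be the $p$-completed \v{C}ech nerve of $\Z_p\to S_0$. Its terms are $p$-torsionfree qrsp rings which admit a map from $S_0$, see \cite[Lem.~4.30]{BMS}. For a chart $R$ of $X$, the cosimplicial ring $R^\bullet=R\hot_{\Z_p}S^\bullet$ is the \v{C}ech nerve of a quasisyntomic cover of $R$, and its terms are again charts. For a cosimplicial graded $\cN(S^\bullet)$-module $C^\bullet$, put
\begin{equation*}
T(C^\bullet)=\lim_R\ \operatorname{Tot}\,(E_{R^\bullet}\hot_{\cN(S^\bullet)}C^\bullet)_0 .
\end{equation*}
This construction is natural in $X$ and $E$, and it takes short exact sequences to fibre sequences. By descent and \eqref{eq:basechange}, we have
\begin{equation*}
T(\cN(S^\bullet)/t^n)\cong M^0/M^n,\qquad T(\cH(S^\bullet)/t^n)\cong F^0/F^n .
\end{equation*}
By Proposition~\ref{prop:key}(ii), the map $T(\cK(S^\bullet))\to T(\cH(S^\bullet)/t^n)$ is an isomorphism. So $\gamma$ is obtained by applying $T$ to the inclusion $\cN(S^\bullet)/t^n\subseteq\cK(S^\bullet)$.

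Multiplication by $(n-1)!$ defines a map of cosimplicial modules $\cK(S^\bullet)\to\cN(S^\bullet)/t^n$. Both of its composites with the inclusion are multiplication by $(n-1)!$. Applying $T$ gives $\sigma$ together with the two homotopies. Finally, the cokernel of the inclusion is a cosimplicial module over $\cN(S^\bullet)\otimes_\Z\Z/(n-1)!$. Its image under $T$, which is the cofibre of $\gamma$, is therefore a complex of $\Z/(n-1)!$-modules.
\end{proof}

\begin{rem}
Both sides of $\gamma_n$ commute with sifted colimits, as functors from animated rings to $p$-complete complexes, see \cite[Rem.~5.5.10]{APC}. Since our construction is natural, Corollary~\ref{cor:constant} extends to all animated rings by left Kan extension from polynomial rings.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $X=X_\lambda$ and $\omega$ as in Proposition~\ref{prop:nonvanishing}. The class $a\omega$ lies in the image of $H^k(\gamma_n)$ exactly if it maps to zero in $H^k(Q_n(X))$. By Corollary~\ref{cor:constant}, this holds if $a\in(n-1)!\,\Z_p=k!\,\Z_p$. For the converse, we use the map $Q_n(X)\to Q_{k+1}(X)$. It suffices to show that $k!/p$ does not kill the image of $\omega$ in $H^k(Q_{k+1}(X))$.

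We pass to primitive cohomology. Let $\PP=\PP^{k+1}_{W(\F)}$, and let $V'$, $q'_m$ and $Q'_m$ be the cofibres of the restriction maps $V(\PP)\to V(X)$, $q_m(\PP)\to q_m(X)$ and $Q_m(\PP)\to Q_m(X)$. By naturality, Proposition~\ref{prop:graded} and Corollary~\ref{cor:filtration} hold for these cofibres, and we have
\begin{equation}\label{eq:primitive}
\cofib(V'_{m-1}\xrightarrow{u}V'_m)\cong\cofib\big(R\Gamma(\PP,\Omega^m)\to R\Gamma(X,\Omega^m)\big)[-m].
\end{equation}
Let $0\le m\le k$. By \cite[Thm.~1.5]{Del}, the $W(\F)$-module $H^l(X,\Omega^m)$ is finite free, vanishes unless $l=m$ or $l+m=k$, and has rank one if $l=m\ne k/2$. If $\eta$ is the hyperplane class, then $\eta^m$ spans a direct summand of $H^m(X,\Omega^m)$, because the trace of $\eta^m\cdot\eta^{k-m}$ is the unit $d$. Hence \eqref{eq:primitive} is a finite free module placed in cohomological degree $k$.

It follows that $V'_m$ is concentrated in cohomological degree $k$ for $m\leq k$, that $H^k(V')$ satisfies the hypotheses of Lemma~\ref{lem:criterion}, and that $H^k(V'_0)/p=H^k(X,\cO/p)$. By Corollary~\ref{cor:filtration}, the complex $Q'_k$ is also concentrated in cohomological degree $k$. So $H^k(q'_k)\to H^k(Q'_{k+1})$ is injective.

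Let $v\in H^k(V'_k)$ lift the image of $\omega$ in $H^k(V'_k)/uH^k(V'_{k-1})$. Then $D^kv$ is congruent modulo $p$ to $\varepsilon_X(\omega)\ne0$. By Lemma~\ref{lem:criterion}, the image of $\omega$ in $H^k(q'_k)$ is not killed by $k!/p$. The same then holds for its image in $H^k(Q'_{k+1})$, and a fortiori for its image in $H^k(Q_{k+1}(X))$.

For the last assertion, let $E$ be the pushforward of $\cO(n)$ along $X^\N\to\Z_p^\N$. It is perfect and its formation commutes with the relevant base changes, by \cite[Prop.~B.0.1, App.~A]{Hau2}. So its Hodge--Tate weights are $\geq -n$, and the square \eqref{eq:square} for $(\Spf\Z_p,E)$ is the square for $(X,\cO(n))$.
\end{proof}

\begin{rem}\label{rem:jordan}
On $H^k(V'_k)/p$, the Sen operator is $\Theta=uD$, and
\begin{equation*}
u^kD^k=\prod_{l=0}^{k-1}(uD-l)=(\Theta^p-\Theta)^{k/p}.
\end{equation*}
We have shown that this operator is nonzero. Hence $\Theta$ has a Jordan block of size at least $k/p+1$. No larger block is possible, because $u^{k+1}D^{k+1}=0$ on this space. For $k=p$, we obtain hypersurfaces with the non-semisimplicity property found in \cite{Pet}.
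\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
For $E,E'\in\Perf(X^\N)$, let $Q$ be the total cofibre of \eqref{eq:square} for the gauge $E^\vee\otimes E'$. There is a fibre sequence
\begin{equation}\label{eq:hom}
\RHom(E,E')\longrightarrow\RHom(\Phi E,\Phi E')\longrightarrow Q[-1].
\end{equation}
If $E$ and $E'$ have Hodge--Tate weights in $[a,a+n]$, then $E^\vee\otimes E'$ has weights $\ge-n$. By Theorem~\ref{thm:main}, the complex $Q$ is then killed by $(n-1)!$. This proves full faithfulness in (i) and (ii).

For (iii), take $E=\cO(-a-p-1)$ and $E'=\cO(-a)$. Then $Q=Q_{p+1}(X)$. In Corollary~\ref{cor:filtration} only the pair $(l,m)=(0,p)$ contributes, so $Q\cong R\Gamma(X,\cO_X)/p\ne0$.

For (iv), let $E$ and $E'$ be vector bundles. On a $p$-torsionfree chart, the graded pieces $F^l/F^{l+1}$ attached to any twist of $E^\vee\otimes E'$ are discrete and $p$-torsionfree. By Corollary~\ref{cor:filtration}, the total cofibre on such a chart is discrete. By descent, $Q$ lies in cohomological degrees $\ge0$, so the first map in \eqref{eq:hom} is an isomorphism in cohomological degrees $\leq 0$.

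It remains to prove essential surjectivity in (i) and (ii). Let $(P,L)$ be an object of the target of $\Phi$, where $P\in\Perf(X^{\prism})$ and $L\in\Perf(X^{\dR,+})$ are identified over $X^\dR$. After twisting, we may assume that $L$ has Hodge--Tate weights in $[0,b]$, and that $a=0$ and $b\le p$ in case (ii). We argue by induction on $b$.

Suppose that $b=0$. By Theorem~\ref{thm:charts}(i), the gauge $\pi^*P$ has no Hodge--Tate weight other than $0$, and $j^*\pi^*P=P$. By parts (i) and (iii) of Lemma~\ref{lem:weights}, applied to internal Homs, restriction from $X^{\dR,+}$ to $X^\dR$ is fully faithful on perfect complexes with Hodge--Tate weights in $\{0\}$. So the given isomorphism between $i^*\pi^*P$ and $L$ over $X^\dR$ extends to $X^{\dR,+}$, and $(P,L)\cong\Phi(\pi^*P)$.

Now let $b\ge1$ and put $G=\gr^bL\in\Perf(X)$. The inclusions $R\subseteq\cN(R)/t$ define a map $\rho\colon(X^\N)_{t=0}\to X$ whose restriction to $X\times B\G_m$ is the projection. Let $E''$ be the pushforward of $\rho^*G(-b)$ from the Cartier divisor $(X^\N)_{t=0}$ to $X^\N$. It is perfect and $j^*E''=0$. Its graded pieces are $\gr^bE''=G$ and $\gr^{b-1}E''=G[1]$, and all others vanish. Moreover, $i^*E''$ is the pushforward of $\rho^*G(-b)|_{X^\Hod}$. By adjunction and Lemma~\ref{lem:weights}(ii), we get
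\begin{equation*}
\RHom(L,i^*E'')\cong R\Gamma\big(X^\Hod,L^\vee\otimes\rho^*G(-b)\big)\cong\RHom_X(G,G).
\end{equation*}
The identity of $G$ thus gives a map $(P,L)\to(0,i^*E'')=\Phi(E'')$ which is an isomorphism on $\gr^b$. Its fibre has Hodge--Tate weights in $[0,b-1]$. By induction, this fibre is isomorphic to some $\Phi(E')$, where in case (i) we work with $p$ inverted from now on. So $(P,L)$ is the fibre of a map $\Phi(E'')\to\Phi(E'[1])$. In case (ii), both $E'$ and $E''$ have Hodge--Tate weights in $[0,p]$. In either case, full faithfulness shows that this map comes from a map $E''\to E'[1]$, and $(P,L)$ is the image of its fibre under $\Phi$.
\end{proof}

\end{document}
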